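\documentclass[a4paper,11pt]{article}
\usepackage[textwidth=16cm,textheight=24cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathfrak A}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\at}[1]{\langle #1\rangle}
\newcommand{\qen}{\hfill$\triangleleft$}
\renewcommand{\labelenumi}{(\arabic{enumi})}
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}

\title{\bf Strictly Local Projectors and Compact Wannier Bases:\\
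Obstruction Theory and the Critical Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We determine the dimensions $d$ in which the image of every finite-range orthogonal projector on the lattice $\Z^d$ has an orthonormal basis of wavefunctions with uniformly bounded supports. No translation invariance is assumed. Sathe, Harper and Roy constructed such bases for $d=1$ and left the case $d>1$ open. We prove that they always exist for $d\le4$, and that they need not exist for $d\ge5$. The proof compares a projector with an atomic one through an isometry of indefinite Hermitian forms. We show that the homotopy class of one block of this isometry, its sewing matrix, is the complete obstruction to removing the negative directions. By dimensional reduction the obstruction vanishes in at most four dimensions. In five dimensions it detects the parity of a winding number, in analogy with the Kane-Mele invariant.
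\end{abstract}

\tableofcontents

\part{Overview}

This first part describes the problem and its solution without technical details. Section~\ref{s:intro} gives the background and the relation to earlier work. Section~\ref{s:main} states the main results and explains where the critical dimension comes from.

\section{Introduction}\label{s:intro}

The ground state of a gapped system of free fermions is described by the projector $P$ onto its occupied states. A Wannier basis is an orthonormal basis of the image of $P$ which consists of localised wavefunctions. How well they can be localised depends on topology. For periodic insulators in two and three dimensions, rapidly decaying Wannier functions exist exactly when the Chern numbers vanish~\cite{Panati}. Bols has recently obtained rapidly decaying bases for nonperiodic projectors with vanishing Chern number in two dimensions~\cite{Bols}.

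The strongest form of localisation is compact support, which is the form relevant to flat-band models. If the image of $P$ has an orthonormal basis with uniformly bounded supports, then $P$ has finite range. Sathe, Harper and Roy~\cite{SHR} proved the converse in one dimension, with or without translation invariance. In higher dimensions they treated projectors reducible to nearest-neighbour form, and constructed bases which are compactly supported along one axis. They left the general case open, remarking that the converse might fail for $d>1$.

The familiar invariants do not decide the question. Finite range forces the Chern number to vanish, in periodic systems~\cite{CMST,BK} and in nonperiodic two-dimensional ones~\cite{SR}. Read~\cite{Read} used algebraic K-theory to show that compactly supported Wannier-type functions exclude the strong invariants of periodic systems in all dimensions $d>1$; his functions need not be orthogonal. For a single periodic band a compact orthonormal generator exists in any dimension, as noted in~\cite{LLG}. For several bands, or without periodicity, orthogonality is the difficulty: the inverse square root of a finite-range Gram matrix usually has infinite range.

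In this paper we settle the question in every dimension. The converse holds for $d\le4$, which includes all disordered systems in two and three dimensions, and it fails for $d\ge5$.

Our strategy resembles the treatment of the Kane-Mele invariant by Bunk and Szabo~\cite{BS}. They trivialise a Bloch bundle while ignoring time reversal, and record what has been ignored in a sewing matrix. Its winding number is well defined modulo $2$, and is the obstruction to reaching a block form by an ordinary homotopy. They then compute it by passing to the boundary of half of the space, one dimension at a time. Our argument has three analogous steps, with positivity of the inner product in the role of time reversal and with half-spaces of the lattice in the role of fundamental domains. No theorem of~\cite{BS} is needed in the proofs.

The main new ingredient is an argument which turns a homotopy of the sewing matrix into an exact finite-range isometry. It uses the feedback connection of lossless systems, which goes back to Redheffer~\cite{Redheffer}. We combine it with known assembly theorems for $\Z^d$, and with the comparison of K- and L-theory of Land and Nikolaus~\cite{LN}. Witt groups have previously been applied to strictly local lattice problems by Haah~\cite{Haah}, in the setting of Clifford automata.

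The paper has three parts. In the remainder of this part we summarise the results. In Part~\ref{p:sewing} we set up the algebras of finite-range operators and prove the obstruction theorem. In Part~\ref{p:critical} we compute the obstruction and prove the two main theorems. Two appendices contain the homological input, including the statements of the results that we quote.

\section{Main definitions and results}\label{s:main}

\subsection{Strictly local projectors and compact bases}

We give $\Z^d$ the supremum metric. A bounded operator $a$ on $\ell^2(\Z^d,\C^N)$ has \emph{range at most $\rho$} if its kernel $a(x,y)$ vanishes whenever $|x-y|>\rho$.

\begin{definition}[Strictly local projector, compact basis]
A \emph{strictly local projector} is an operator $P=P^*=P^2$ of finite range. A \emph{compact basis of size $\rho'$} for $P$ is an orthonormal basis of its image in which every vector has support of diameter at most $\rho'<\infty$.
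\end{definition}

Our first main result is

\begin{theorem}\label{t:A}
Let $d\le4$. For all $N$ and $\rho$ there is a number $\rho'=\rho'(d,N,\rho)$ such that every projector of range at most $\rho$ on $\ell^2(\Z^d,\C^N)$ has a compact basis of size $\rho'$.
\end{theorem}

No auxiliary orbitals are added, and nothing is assumed about the density of occupied states. The proof does not give an explicit value of $\rho'$. The spectral projectors of an operator with finite spectrum are polynomials in that operator, so for the flat Hamiltonians of~\cite{SR} we obtain

\begin{corollary}
If $d\le4$, every selfadjoint finite-range operator on $\ell^2(\Z^d,\C^N)$ with finite spectrum has an orthonormal eigenbasis with uniformly bounded supports.
\end{corollary}

The restriction on the dimension is sharp, by

\begin{theorem}\label{t:B}
There is a translation-invariant strictly local projector on $\Z^5$, with $40$ occupied bands, which has no compact basis, periodic or otherwise. This remains true after adding any bounded number of filled orbitals at each site. Consequently, strictly local projectors without a compact basis exist on $\Z^d$ for every $d\ge5$.
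\end{theorem}

\subsection{Sewing matrices and obstruction theory}

Let $\A$ be the algebra of finite-range operators and $\B$ its norm closure. A strictly local projector defines an $\A$-module $E$ with a positive Hermitian form. A compact basis is an isometry from $E$ to an atomic module $E'$, that is, one spanned by lattice orbitals. It is easier to find an isometry
\[
g=\begin{pmatrix}a&b\\c&w_g\end{pmatrix}\colon E\oplus F^-\longrightarrow E'\oplus F^-\ ,
\]
where $F^-$ is a free module with a \emph{negative} definite form. We call the block $w_g$ the \emph{sewing matrix}. It is invertible over $\B$, although its inverse usually has infinite range.

Let $\Gamma\subset K_1(\B)$ be the group of classes of sewing matrices which occur when $E$ and $E'$ are both standard free modules. Theorem~\ref{t:obstruction} states that $E$ and $E'$ are stably isometric if and only if $[w_g]\in\Gamma$. Thus the existence of a block diagonal isometry depends, stably, only on a homotopy class.

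\subsection{Dimensional reduction}

Cutting $g$ along a hyperplane leaves a Hermitian form in one dimension lower, and the boundary of $[w_g]$ is the negative part of that form (Proposition~\ref{p:cut}). In physical terms, such a form is a finite-range Hamiltonian with a finite-range inverse. In two dimensions it can have any Chern number. In four dimensions its top Chern number is always even. The first fact leads to $\Gamma=K_1(\B)$ for $d\le4$. The second shows that a five-dimensional sewing matrix of odd winding number does not lie in $\Gamma$.

\part{Sewing Matrices}\label{p:sewing}

In this part the dimension $d$ is arbitrary. Section~\ref{s:algebras} introduces the algebras and modules that we use, and Section~\ref{s:obstruction} contains the obstruction theorem.

\section{Algebras of finite-range operators}\label{s:algebras}

\subsection{Operators adapted to a subset}

To obtain uniform bounds we treat countably many lattices at once. Let $X=\Lambda\times\Z^d$, where $\Lambda$ is a nonempty countable set and distinct copies of $\Z^d$ are at infinite distance. Fix a subset $Y\subset X$, which will later be the support of a projector, and let $Y_r$ be its closed $r$-neighbourhood.

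Let $R_r$ be the $C^*$-algebra of bounded functions on $X$ which are constant outside $Y_r$. Put $R=\bigcup_rR_r$, let $\overline R$ be its norm closure, and let $M\subset R$ be the group of integer-valued functions. Each $R_r$ is the algebra of all bounded functions on a set. Hence pointwise rank gives
\begin{equation}\label{e:KR}
K_0^{\alg}(R)=K_0(\overline R)=M\ ,\qquad K_1(\overline R)=0\ .
\end{equation}
Here and below $K_*$ denotes topological K-theory.

\begin{definition}[Finite-range algebra]
For $0\le j\le d$, let $\A_j$ be the $*$-algebra of operators on $\ell^2(X)$ generated by $R$ and the first $j$ unit translations $u_1,\dots,u_j$. Let $\B_j$ be its norm closure. We write $\A=\A_d$ and $\B=\B_d$.
\end{definition}

The group $\Z^j$ is amenable and acts freely on $X$. Thus $\A_j$ is the algebraic crossed product $R\rtimes\Z^j$, and $\B_j$ is the $C^*$-crossed product $\overline R\rtimes\Z^j$. For $Y=X$ the algebra $\A$ consists of all finite-range operators. For $Y=\varnothing$ it is the Laurent polynomial ring $\C[\Z^d]$.

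We call $Y$ \emph{sparse} if $Y_r\ne X$ for every $r$. In that case the constant value outside $Y_r$ defines split surjective $*$-homomorphisms $\A_j\to\C[\Z^j]$ and $\B_j\to C(\T^j)$, written $a\mapsto a_\infty$.

The following lemma is proved by Fej\'er averaging, as in the periodic case~\cite{Dritschel}.

\begin{lemma}\label{l:sos}
If $a\in M_k(\A)$ is positive and invertible as an operator, then $a=\Phi^*\Phi$ for some rectangular matrix $\Phi$ over $\A$.
\end{lemma}

\begin{proof}
Let $Q=\{1,\dots,L\}^d$ with $L$ larger than the range of $a$, and put $\phi(s)=|Q\cap(Q+s)|/|Q|$. Define $a'$ by dividing each nonzero entry $a(x,y)$ by $\phi(x-y)$. Then $a'$ is selfadjoint and tends to $a$ in norm as $L\to\infty$, so $a'\ge0$ for large $L$. The matrices
\[
b(x)=\big(a'(x+s,x+t)\big)_{s,t\in Q}
\]
are positive and define an element of $M_{k|Q|}(R_r)$ for some $r$. The same is true of $b^{1/2}$. Let $(S\psi)(x)=|Q|^{-1/2}\,(\psi(x+s))_{s\in Q}$. The kernel of $S^*bS$ is $\phi(x-y)\,a'(x,y)=a(x,y)$, so we may take $\Phi=b^{1/2}S$.
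\end{proof}

\subsection{Hermitian modules}\label{ss:modules}

A \emph{Hermitian module} over $\A_j$ is a finitely generated projective right module with a nonsingular Hermitian form. Direct sums are orthogonal, and isometries are bijective. We write $V^-$ for $V$ with the opposite form. The module $\A_j^n$ carries the form $v^*v'$, and $\A_j^{n,k}=\A_j^n\oplus(\A_j^k)^-$.

\begin{definition}[Definite module, atomic module]
A Hermitian module is \emph{definite} if it is isometric to $p\A_j^n$ for a projector $p\in M_n(\A_j)$. For $m\in M$ with $m\ge0$, the \emph{atomic module} $\at m$ is given by the diagonal projector onto the first $m(x)$ orbitals at each site $x$. Two definite modules are \emph{stably isometric} if they become isometric after adding some $\A_j^l$.
\end{definition}

We have $\at{m+m'}\cong\at m\oplus\at{m'}$, and translating $m$ by an element of $\Z^j$ does not change $\at m$ up to isometry. Hence $m\mapsto\at m$ induces a homomorphism from the group of coinvariants $H_0(\Z^j;M)$ to the Grothendieck group of definite modules. In particular, atomic modules with the same class in $H_0(\Z^j;M)$ are stably isometric.

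Let $\GW(\A_j)$ be the Grothendieck group of all Hermitian modules. The Witt group $W(\A_j)$ is its quotient by the hyperbolic classes. Since $V\oplus V^-$ is hyperbolic, every Hermitian module is an orthogonal summand of some $\A_j^{k,k}$. Two modules therefore have the same class in $\GW(\A_j)$ exactly when they become isometric after adding some $\A_j^{k,k}$.

Over the $C^*$-algebra $\B_j$, a Hermitian module splits into a positive and a negative part, each unique up to isomorphism~\cite{Karoubi}. Their classes define homomorphisms
\[
\nu_\pm\colon\GW(\A_j)\longrightarrow K_0(\B_j)\ ,\qquad
\sgn=\nu_+-\nu_-\colon W(\A_j)\longrightarrow K_0(\B_j)\ .
\]

\section{The sewing matrix as an obstruction}\label{s:obstruction}

\subsection{Definition of the sewing matrix}

\begin{definition}[Sewing isometry, sewing matrix]
Let $E,E'$ be definite modules over $\A_j$ and let $F=\A_j^k$. A \emph{sewing isometry} from $E$ to $E'$ is an isometry
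\[
g\colon E\oplus F^-\longrightarrow E'\oplus F^-\ ,\qquad g(e,f)=(ae+bf,\ ce+w_gf)\ .
\]
Its \emph{sewing matrix} is $w_g\in M_k(\A_j)$.
\end{definition}

With adjoints taken for the positive forms, we have
\begin{equation}\label{e:inverse}
g^{-1}(e',f')=(a^*e'-c^*f',\ -b^*e'+w_g^*f')\ .
\end{equation}
It follows that
\begin{equation}\label{e:invertible}
w_g^*w_g=1+b^*b\ ,\qquad w_gw_g^*=1+cc^*\ .
\end{equation}
Thus $w_g$ is invertible over $\B_j$ and has a class $[w_g]\in K_1(\B_j)$. We set
\[
\Gamma_j=\big\{[w_g]\ \big|\ g\text{ is an isometry of some }\A_j^{n,k}\text{ onto itself}\big\}\ .
\]
This is a subgroup of $K_1(\B_j)$, because $w_{g\oplus h}=w_g\oplus w_h$ and $w_{g^{-1}}=w_g^*$.

\subsection{Removing the negative directions}

One can eliminate $F^-$ by solving $f'=ce+w_gf$ for $f$, but this introduces $w_g^{-1}$ and destroys finite range. We avoid the inverse by first coupling $g$ to a finite-range unitary.

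\begin{proposition}\label{p:feedback}
Let $g$ be a sewing isometry from $E$ to $E'$ over $\A$. Suppose that $w_g=\kappa+\theta$, where $\kappa\in GL_k(\A)$ and $\|\theta\|<1$. Then $E$ and $E'$ are stably isometric.
\end{proposition}

\begin{proof}
By Lemma~\ref{l:sos} we have $1-\theta^*\theta=\Phi^*\Phi$ for some $\Phi\colon F\to G'=\A^l$. The map $v=(\theta,\Phi)\colon F\to F\oplus G'$ satisfies $v^*v=1$. Let $G$ be the image of the projector $1-vv^*$. Then
\[
\Theta\colon F\oplus G\longrightarrow F\oplus G'\ ,\qquad
\Theta(f,\gamma)=vf+\gamma=:(\theta f+\beta\gamma,\ \Phi f+\delta\gamma)
\]
is an isometry of definite modules. The $F$-component of $\Theta^{-1}(f',\gamma')$ is $\theta^*f'+\Phi^*\gamma'$.

Consider the module $\mathcal N$ of all tuples $(e,f,\gamma,e',f',\gamma')$ such that
\[
g(e,f)=(e',f')\qquad\text{and}\qquad\Theta(f,\gamma)=(f',\gamma')\ .
\]
Given $(e,\gamma)$, the two expressions for $f'$ agree if and only if $\kappa f=\beta\gamma-ce$. Given $(e',\gamma')$, the two expressions for $f$ agree if and only if $\kappa^*f'=b^*e'+\Phi^*\gamma'$, by~\eqref{e:inverse}. Since $\kappa$ is invertible over $\A$, both projections
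\[
E\oplus G\longleftarrow\mathcal N\longrightarrow E'\oplus G'
\]
are isomorphisms of $\A$-modules. Any two elements of $\mathcal N$ satisfy
\begin{align*}
\langle e_1,e_2\rangle-\langle f_1,f_2\rangle&=\langle e_1',e_2'\rangle-\langle f_1',f_2'\rangle\ ,\\
\langle f_1,f_2\rangle+\langle\gamma_1,\gamma_2\rangle&=\langle f_1',f_2'\rangle+\langle\gamma_1',\gamma_2'\rangle\ .
\end{align*}
Adding these equations shows that $E\oplus G\to E'\oplus G'$ is an isometry. Now add $F$ to both sides and use $F\oplus G\cong F\oplus G'=\A^{k+l}$.
\end{proof}

The hypothesis of this proposition follows from a homotopy condition, by

\begin{lemma}\label{l:approx}
Let $w\in GL_k(\B)$ with $[w]=0$ in $K_1(\B)$. Then for some $l$ there is $\kappa\in GL_{k+l}(\A)$ with $\|(w\oplus1_l)-\kappa\|<1$.
\end{lemma}

\begin{proof}
After adding an identity block we have $w=e^{a_1}\cdots e^{a_s}$. Put $w_n=e^{-a_1/n}\cdots e^{-a_s/n}$, with $n$ so large that $\|w_n-1\|<\frac12$. The matrix $w\oplus w_n^{\oplus n}$ has trivial class in the abelian group $K_1^{\alg}(\B)$. After adding another identity block it is therefore a product of elementary matrices over $\B$. Approximating their off-diagonal entries by elements of $\A$ gives a matrix $\kappa$ within distance $\frac12$ of this product, and $\kappa$ is invertible over $\A$.
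\end{proof}

We can now prove

\begin{theorem}\label{t:obstruction}
Let $g$ be a sewing isometry from $E$ to $E'$ over $\A$. The following statements are equivalent:
\begin{enumerate}
\item The modules $E$ and $E'$ are stably isometric.
\item The class $[w_g]$ lies in $\Gamma_d$.
\end{enumerate}
\end{theorem}

\begin{proof}
Assume (1). There is a definite module $E''$ such that both $E\oplus E''$ and $E'\oplus E''$ are isometric to the same $\A^n$. Under these identifications $g\oplus1_{E''}$ is an isometry of $\A^{n,k}$ with sewing matrix $w_g$. This gives (2).

Assume (2). Choose an isometry $h$ of some $\A^{n',k'}$ with $[w_h]=-[w_g]$. Then $g\oplus h$ is a sewing isometry from $E\oplus\A^{n'}$ to $E'\oplus\A^{n'}$ whose sewing matrix has class zero. After adding the identity of some $(\A^l)^-$, it satisfies the hypothesis of Proposition~\ref{p:feedback} by Lemma~\ref{l:approx}. This gives (1).
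\end{proof}

\part{The Critical Dimension}\label{p:critical}

In Section~\ref{s:reduction} we compute $\Gamma_d$ for $d\le4$ by descending one dimension at a time. Section~\ref{s:four} then gives the proof of Theorem~\ref{t:A}, and Section~\ref{s:five} gives the proof of Theorem~\ref{t:B}.

\section{Localisation of the sewing matrix}\label{s:reduction}

\subsection{Hermitian forms in at most four dimensions}

Fix $j\le d$ and abbreviate $H_p=H_p(\Z^j;M)$. Atomic modules define homomorphisms from $H_0$ to $K_0^{\alg}(\A_j)$, $K_0(\B_j)$ and $W(\A_j)$. We call the elements of their images \emph{atomic classes}. The homological input to our argument is the following statement, whose proof is given in Appendices~\ref{a:homology} and~\ref{a:assembly}.

\begin{proposition}\label{p:input}
\begin{enumerate}
\item The map $H_0\to K_0^{\alg}(\A_j)$ is bijective, and the map $H_0\to K_0(\B_j)$ is injective.
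\item If $j\le4$, then $H_2$ and $H_4$ have no $2$-torsion.
\item Let $j\le4$, and let $Q$ be either $W(\A_j)$ or $K_0(\B_j)$. There are homomorphisms
\[
\epsilon_4\colon Q\longrightarrow H_4\ ,\qquad\epsilon_2\colon\ker\epsilon_4\longrightarrow H_2
\]
such that $\epsilon_2$ is surjective and $\ker\epsilon_2$ consists of the atomic classes. They satisfy
\[
\epsilon_4\circ\sgn=\pm4\,\epsilon_4\ ,\qquad\epsilon_2\circ\sgn=\pm2\,\epsilon_2\ .
\]
\item Let $j=4$, so that $H_4=M^{\Z^4}$. On the image of a class $x\in K_0(C(\T^4))$ in $K_0(\B_4)$, the value of $\epsilon_4$ is the constant function $\pm\int_{\T^4}\mathrm{ch}(x)$.
\end{enumerate}
\end{proposition}

The factors $2$ and $4$ are the powers of two which relate the signature operator to the Dirac operator, compare~\cite{RW}. From them we deduce

\begin{corollary}\label{c:forms}
\begin{enumerate}
\item If $j\le4$, then $(\nu_+,\nu_-)$ is injective on $\GW(\A_j)$.
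\item If $j\le3$, then for every $x\in K_0(\B_j)$ there is $\xi\in\GW(\A_j)$ with $\nu_\pm(\xi)=\mp x$.
\item If $j=4$, then $\epsilon_4(\nu_-(\xi))\in2H_4$ for every $\xi\in\GW(\A_4)$.
\end{enumerate}
\end{corollary}

\begin{proof}
The class $\nu_+(\xi)+\nu_-(\xi)$ comes from $K_0^{\alg}(\A_j)$, so it is atomic. Hence
\begin{equation}\label{e:half}
2\,\nu_-(\xi)\equiv-\sgn(\xi)\qquad\text{modulo atomic classes}\ .
\end{equation}
We use throughout that $H_2$ and $H_4$ have no $2$-torsion.

(1) Suppose that $\nu_\pm(\xi)=0$. Then $\sgn(\xi)=0$, so first $\epsilon_4$ and then $\epsilon_2$ vanish on the Witt class of $\xi$. This Witt class is therefore atomic. It is zero because $H_0\to K_0(\B_j)$ is injective. Thus $\xi$ is the hyperbolic class of some $m\in K_0^{\alg}(\A_j)=H_0$. The image of $m$ in $K_0(\B_j)$ is $\nu_+(\xi)=0$, so $m=0$.

(2) Here $H_4=0$. Choose $\xi$ with $\epsilon_2(\sgn\xi)=-2\,\epsilon_2(x)$. By~\eqref{e:half} we have $\epsilon_2(\nu_-(\xi))=\epsilon_2(x)$. So $\nu_-(\xi)-x$ is atomic, and hence so is $\nu_+(\xi)+x$. Both differences can be removed by adding to $\xi$ an integer combination of classes $\at m^-$ and $\at m$.

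(3) By~\eqref{e:half} we have $2\,\epsilon_4(\nu_-(\xi))\in4H_4$.
\end{proof}

\begin{example}
Part~(2) can be seen directly for $\C[\Z^2]$. With $z_i=e^{\mathrm ik_i}$ and $q=1-z_1-z_2-z_1z_2$, one has $|q|^2=4+4\sin k_1\sin k_2$. The matrix
\[
\begin{pmatrix}2\sin k_1&q\\ \overline q&2\sin k_2\end{pmatrix}
\]
thus has determinant $-4$, so its inverse has finite range. The function $q$ has two nondegenerate zeros, at $\pm(\frac\pi2,-\frac\pi2)$, and the difference of the diagonal entries has opposite signs there. The negative band therefore has Chern number $\pm1$.\qen
\end{example}

\subsection{Cutting along a hyperplane}

Let $j\ge1$, put $u=u_j$, and let $\alpha(a)=uau^*$. We use the Pimsner-Voiculescu exact sequence~\cite{PV}
\begin{equation}\label{e:PV}
K_1(\B_{j-1})\longrightarrow K_1(\B_j)\xrightarrow{\ \partial\ }K_0(\B_{j-1})\xrightarrow{\ 1-\alpha_*\ }K_0(\B_{j-1})\ .
\end{equation}
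A matrix $w\in GL_k(\B_j)$ acts by left multiplication on the Hilbert $\B_{j-1}$-module $\bigoplus_{i\in\Z}u^i\B_{j-1}^k$. The class $\partial[w]$ is the index of its compression to the half-space $i\ge0$.

Similarly, $\A_j^{n,k}$ is the sum of the right $\A_{j-1}$-modules $N_i=u^i\A_{j-1}^{n,k}$. This sum is orthogonal for the $\A_{j-1}$-valued form obtained by taking the coefficient of $u^0$. We write $N_{\ge r}$, $N_{<r}$ for partial sums and $\Pi_r$ for the projection onto $N_{\ge r}$.

\begin{proposition}\label{p:cut}
Let $g$ be an isometry of $\A_j^{n,k}$ which involves only powers $u^i$ with $|i|\le r$. Then $V_g=gN_{\ge0}\cap N_{<r}$ is a Hermitian module over $\A_{j-1}$, and
\[
\partial[w_g]=\nu_-(V_g)-rk\,[1]\ .
\]
\end{proposition}

\begin{proof}
By~\eqref{e:inverse}, $g^{-1}$ also involves only powers with $|i|\le r$. The idempotent $g\Pi_0g^{-1}$ is selfadjoint for the form. It is the identity on $N_{\ge r}$ and zero on $N_{<-r}$. It therefore preserves $N_{-r}\oplus\dots\oplus N_{r-1}$, and its image there is $V_g$. Hence $V_g$ is an orthogonal summand of a Hermitian module, and $g$ restricts to an isometry
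\[
N_{\ge0}\longrightarrow V_g\oplus N_{\ge r}\ .
\]

Complete to Hilbert $\B_{j-1}$-modules, and split the completion of $V_g$ into its positive and negative parts $V_+$ and $V_-$. The identities~\eqref{e:invertible} apply to this isometry too. They show that its block
\[
\textstyle\bigoplus_{i\ge0}u^i\B_{j-1}^k\longrightarrow V_-\oplus\bigoplus_{i\ge r}u^i\B_{j-1}^k
\]
between the negative parts is invertible. The second component of this block is $\Pi_rw_g\Pi_0$. As an operator on the half-space $i\ge0$, it thus has kernel isomorphic to $V_-$, and its image is the summand $i\ge r$. Its index is $[V_-]-rk[1]$. It differs from $\Pi_0w_g\Pi_0$ by an operator of finite rank over $\B_{j-1}$, and the formula follows.
\end{proof}

Conversely, an invariant form on a hyperplane arises by cutting an isometry. This yields

\begin{theorem}\label{t:gamma}
If $j\le4$, then $\Gamma_j=K_1(\B_j)$.
\end{theorem}

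\begin{proof}
We use induction on $j$. The case $j=0$ is~\eqref{e:KR}. Since $\Gamma_{j-1}$ maps into $\Gamma_j$, by~\eqref{e:PV} it suffices to show that every $x\in K_0(\B_{j-1})$ with $\alpha_*x=x$ lies in $\partial\Gamma_j$.

By Corollary~\ref{c:forms}~(2) there is $\xi\in\GW(\A_{j-1})$ with $\nu_\pm(\xi)=\mp x$. By Corollary~\ref{c:forms}~(1) we have $\alpha_*\xi=\xi$. Write $\xi=[V]-[\A_{j-1}^{l,l}]$. After increasing $l$ we may assume that $\alpha_*V\cong V$.

Let $\sharp$ denote the adjoint for the form of $\A_{j-1}^{n,k}$, and realise $V$ as $p\A_{j-1}^{n,k}$ with $p=p^2=p^\sharp$. The isometry $\alpha_*V\cong V$ is given by a matrix $\varphi$ over $\A_{j-1}$ with
\[
\varphi=p\,\varphi\,\alpha(p)\ ,\qquad\varphi^\sharp\varphi=\alpha(p)\ ,\qquad\varphi\varphi^\sharp=p\ .
\]
Then $g=\varphi u+(1-p)$ satisfies $g^\sharp g=gg^\sharp=1$, so it is an isometry of $\A_j^{n,k}$. We have $gN_{\ge0}=pN_{\ge1}\oplus(1-p)N_{\ge0}$. With $r=1$ this gives $V_g=(1-p)N_0=V^\perp$. By Proposition~\ref{p:cut},
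\[
\partial[w_g]=\nu_-(V^\perp)-k[1]=-\nu_-(V)=-x-l[1]\ .
\]
Finally, $u$ is an isometry of $\A_j^{0,1}$ and $\partial[u]=-[1]$. Hence $x\in\partial\Gamma_j$.
\end{proof}

\section{Compact bases in at most four dimensions}\label{s:four}

In this section $d\le4$, and $P\ne0$ is a projector of range at most $\rho$ on $\ell^2(X,\C^N)$. We take $Y$ to be the set of sites $x$ such that $P(x,y)\ne0$ for some $y$. Then $P\in M_N(\A)$, and we put $E=P\A^N$.

\subsection{Trivialisation with auxiliary orbitals}

\begin{proposition}\label{p:stable}
There are bounded functions $m,m'\colon X\to\Z_{\ge0}$, supported in some $Y_r$, such that $E\oplus\at m\cong\at{m'}$.
\end{proposition}

\begin{proof}
By Proposition~\ref{p:input}~(1), the class of $E$ in $K_0^{\alg}(\A)$ is the image of a function in $M$. If $Y$ is sparse then $P_\infty=0$, so the constant value of this function far from $Y$ is zero. In either case its positive and negative parts $m'$ and $m$ are supported in some $Y_r$.

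The definite modules $E\oplus\at m$ and $\at{m'}$ have the same invariants $\nu_\pm$. By Corollary~\ref{c:forms}~(1) they become isometric after adding some $\A^{k,k}$. This is a sewing isometry from $E\oplus\at m\oplus\A^k$ to $\at{m'}\oplus\A^k$. Theorems~\ref{t:gamma} and~\ref{t:obstruction} now provide an isometry
\[
U\colon E\oplus\at m\oplus\A^l\longrightarrow\at{m'}\oplus\A^l\ .
\]
If $Y$ is not sparse, we add the constant $l$ to $m$ and $m'$ and are done.

If $Y$ is sparse, then $U_\infty$ is a unitary $l\times l$ matrix over $\C[\Z^d]\subset\A$. After composing $U$ with $1\oplus U_\infty^{-1}$ we may assume that $U_\infty=1$. For large $r$, the map $U$ then fixes every orbital of the last summand which lies outside $Y_r$. It restricts to an isometry of the orthogonal complements, which are $E\oplus\at{m+l\chi_{Y_r}}$ and $\at{m'+l\chi_{Y_r}}$.
\end{proof}

\subsection{Removing the auxiliary orbitals}

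We shall cancel most of the auxiliary orbitals and replace the others by occupied states of $P$. For this we need the standard ball-growing decomposition, see for instance~\cite{Awerbuch}.

\begin{lemma}\label{l:balls}
Let $Z\subset X$ and $C,\sigma\ge1$. There is a partition $Z=\bigsqcup_i(Z_i\sqcup Z_i')$ such that the sets $Z_i\cup Z_i'$ have uniformly bounded diameter, distinct sets $Z_i$ are at distance greater than $\sigma$, and $C\,|Z_i'|\le|Z_i|$.
\end{lemma}

\begin{proof}
Enumerate $Z$. At each step let $z$ be the first point not yet assigned, and let $D_t$ be the set of unassigned points within distance $t\sigma$ of $z$. Take the least integer $t\ge0$ with $|D_{t+1}|\le(1+1/C)\,|D_t|$. Since $1\le|D_t|\le(2t\sigma+1)^d$, such a $t$ exists and is bounded in terms of $C$, $\sigma$ and $d$. Put $Z_i=D_t$ and $Z_i'=D_{t+1}\setminus D_t$. Every point assigned later is at distance greater than $\sigma$ from $Z_i$.
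\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:A}]
We first show that $P$ has a compact basis. Let $Z\subset Y$ be a maximal subset whose points are at mutual distance greater than $2\rho$. For each $z\in Z$, normalise a nonzero column of $P$ at $z$. This gives unit vectors $\psi_z\in\operatorname{im}P$, supported within distance $\rho$ of $z$ and hence mutually orthogonal. Let $\mathcal H$ be their orthogonal complement in $\operatorname{im}P$.

Let $S$ and $S'$ be the sets of orbitals of $\at m$ and $\at{m'}$ in Proposition~\ref{p:stable}, and put $T=Z\sqcup S$. Identifying $\psi_z$ with the basis vector at $z\in T$, we obtain a finite-range unitary
\[
U\colon\mathcal H\oplus\ell^2(T)\longrightarrow\ell^2(S')\ .
\]
Choose a map $\pi\colon T\to Z$ which sends each element to a nearest point of $Z$. It has bounded displacement because $m$ is supported in $Y_r$. Its fibres therefore have at most $C$ elements, for some $C$. Choose $s\ge1$ such that $U\delta_t$ is supported within distance $s$ of $\pi(t)$ for all $t\in T$. Apply Lemma~\ref{l:balls} with $\sigma=2s$.

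Let $S_i'$ be the set of orbitals in $S'$ within distance $s$ of $Z_i$. These sets are disjoint and uniformly bounded, and $U\ell^2(\pi^{-1}Z_i)\subset\ell^2(S_i')$. The orthogonal complement of $\bigoplus_iU\ell^2(\pi^{-1}Z_i)$ in $\ell^2(S')$ thus has an orthonormal basis in which each vector is supported in a single $S_i'$ or on a single orbital. Applying $U^{-1}$ gives an orthonormal basis, with uniformly bounded supports, of
\[
\mathcal H\oplus\ell^2(T')\ ,\qquad T'=\textstyle\bigsqcup_i\pi^{-1}Z_i'\ .
\]
Since $|\pi^{-1}Z_i'|\le C|Z_i'|\le|Z_i|$, there is an injection $\iota\colon T'\to Z$ of bounded displacement. Embed $\mathcal H\oplus\ell^2(T')$ in $\operatorname{im}P$ by sending $\delta_t$ to $\psi_{\iota(t)}$. The image of the basis above, together with the vectors $\psi_z$ for $z\notin\iota(T')$, is a compact basis for $P$.

For $\Lambda$ a point, this proves existence on $\Z^d$. If the size could not be bounded in terms of $d$, $N$ and $\rho$, there would be projectors $P_\lambda$, $\lambda\in\mathbb N$, with these parameters and with no compact basis of size $\lambda$. Apply the result to $\bigoplus_\lambda P_\lambda$ on $X=\mathbb N\times\Z^d$. A vector whose support has finite diameter lives on a single copy of $\Z^d$. So all $P_\lambda$ have compact bases of a common size, a contradiction.
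\end{proof}

\section{A mod 2 obstruction in five dimensions}\label{s:five}

\subsection{The parity of the winding number}

Now let $Y=X=\Z^5$, so that $\A$ is the algebra of all finite-range operators. Translation-invariant operators are functions on the Brillouin torus $\T^5$. For a continuous map $w\colon\T^5\to GL_k(\C)$, let $\operatorname{wind}(w)\in\Z$ be the integral of the top component of its odd Chern character. For smooth $w$ it is given, up to sign, by the Wess-Zumino integral
\[
\frac{\mathrm i}{480\pi^3}\int_{\T^5}\operatorname{tr}\big((w^{-1}\mathrm dw)^{\wedge5}\big)\ .
\]

\begin{proposition}\label{p:parity}
If $\operatorname{wind}(w)$ is odd, then the class of $w$ in $K_1(\B)$ does not lie in $\Gamma_5$.
\end{proposition}

\begin{proof}
Suppose that $[w]\in\Gamma_5$. The class $[1]$ is atomic, so Proposition~\ref{p:cut} and Corollary~\ref{c:forms}~(3) give $\epsilon_4(\partial[w])\in2M$. On the other hand, $\partial$ is natural for the inclusion $\C\subset\overline R$, and on $K_1(C(\T^5))$ it is integration over the last circle. By Proposition~\ref{p:input}~(4), $\epsilon_4(\partial[w])$ is the constant function $\pm\operatorname{wind}(w)$. Hence $\operatorname{wind}(w)$ is even.
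\end{proof}

\subsection{A projector built from the Wilson-Dirac operator}

Let $\gamma_1,\dots,\gamma_5$ be anticommuting selfadjoint unitary $4\times4$ matrices, and set
\[
w(k)=\sum_{i=1}^5\sin k_i\ \gamma_i+\mathrm i\,\mu(k)\ ,\qquad\mu(k)=4-\sum_{i=1}^5\cos k_i\ .
\]
With $t_i=1-\cos k_i$ we have $\sin^2k_i=2t_i-t_i^2$ and $\mu=\sum_it_i-1$. Consequently
\begin{equation}\label{e:wilson}
w^*w=1+2\sum_{i<l}t_it_l=1+b^*b\ ,
\end{equation}
where $b$ is the $40\times4$ matrix formed by the ten blocks $2^{-1/2}(1-e^{\mathrm ik_i})(1-e^{\mathrm ik_l})\,1_4$ for $i<l$.

The map $(\sin k_1,\dots,\sin k_5,\mu)\colon\T^5\to\mathbb R^6\setminus\{0\}$ meets the negative $\mu$-axis only at $k=0$, and does so transversally. It therefore has degree $\pm1$. The Clifford map $(x,\mu)\mapsto\sum_ix_i\gamma_i+\mathrm i\mu$ generates $K^{-1}(S^5)$~\cite{ABS}, so $\operatorname{wind}(w)=\pm1$.

\begin{proof}[Proof of Theorem~\ref{t:B}]
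Put $J=1_{40}\oplus(-1_4)$ and $v=\binom bw$. By~\eqref{e:wilson} we have $v^*Jv=-1$. Hence $e=1+vv^*J$ is the $J$-orthogonal projection onto $E=\ker(v^*J)\subset\A^{40,4}$, and
\begin{equation}\label{e:example}
E\oplus(\A^4)^-\longrightarrow\A^{40}\oplus(\A^4)^-\ ,\qquad(\eta,f)\longmapsto\eta+vf
\end{equation}
is an isometry.

We next realise $E$ by a projector. At each point of $\T^5$, a vector $(x,y)$ in the kernel of $v^*J$ satisfies $y=(bw^{-1})^*x$, and $\|bw^{-1}\|<1$ by~\eqref{e:wilson}. So $J$ is positive definite on this kernel. The matrix $h=J+2Jvv^*J$ satisfies
\[
(\eta+vf)^*h\,(\eta+vf)=\eta^*J\eta+f^*f\qquad\text{whenever }v^*J\eta=0\ ,
\]
so $h$ is positive definite on $\T^5$. By Lemma~\ref{l:sos}, applied to $\C[\Z^5]$, we have $h=\Phi^*\Phi$ for a matrix $\Phi$ of Laurent polynomials. Define
\[
P=\Phi\,eJ\,\Phi^*=\Phi\,(J+vv^*)\,\Phi^*\ .
\]
This operator is selfadjoint, translation-invariant and of finite range. The identity $he=Je$ shows that $P^2=P$ and $P\Phi e=\Phi e$, and that $\Phi$ maps $E$ isometrically onto the module defined by $P$. Thus $P$ has $40$ bands, $E$ is definite, and~\eqref{e:example} is a sewing isometry from $E$ to $\A^{40}$ with sewing matrix $w$. By Proposition~\ref{p:parity} and Theorem~\ref{t:obstruction}, $E$ is not stably isometric to $\A^{40}$.

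Suppose that $P$ has a compact basis after adding $m(x)$ filled orbitals at each site $x$, where $m\ge0$ is bounded. Assign each basis vector to a site of its support. By orthonormality, the number $m'(x)$ of vectors assigned to $x$ is bounded. The basis then defines an isometry $E\oplus\at m\cong\at{m'}$. By~\eqref{e:example}, $E$ and $\A^{40}$ have the same class in $K_0^{\alg}(\A)$. Proposition~\ref{p:input}~(1) shows that $m'$ and $m+40$ have the same class in $H_0$. By Section~\ref{ss:modules}, $E\oplus\at m$ is stably isometric to $\A^{40}\oplus\at m$. Adding a complement of $\at m$ in a free module shows that $E$ is stably isometric to $\A^{40}$, a contradiction.

For $d>5$, place $P$ on $\Z^5\times\{0\}\subset\Z^d$ and extend it by zero. This does not change its image.
\end{proof}

\begin{remark}
The sign $(-1)^{\operatorname{wind}(w)}$ has the same form as the Kane-Mele invariant in~\cite{BS}. There a change of trivialisation alters the winding number by an even integer because time reversal reverses the orientation of $\T^3$. Here the evenness comes from the factor $4$ in Proposition~\ref{p:input}~(3), and no symmetry is imposed. We have not treated bases which are required to respect time reversal.\qen
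\end{remark}

\appendix

\section{Homology of the group $M$}\label{a:homology}

Here we prove the injectivity statement in Proposition~\ref{p:input}~(1), and part~(2) of that proposition. Write $G=\Z^j$.

\begin{lemma}
The map $H_0(G;M)\to K_0(\B_j)$ is injective.
\end{lemma}

\begin{proof}
Suppose that $m\in M$ has class zero. If $Y$ is sparse, then $m_\infty=0$, and by split exactness the class of $m$ vanishes in $K_0$ of the kernel of $\B_j\to C(\T^j)$. This kernel is the closed union of the unital algebras $\chi_{Y_r}\B_j\chi_{Y_r}$. So whether or not $Y$ is sparse, the class vanishes in $K_0(\chi_{Y_r}\B_j\chi_{Y_r})$ for some $r$. We can therefore write $m=m'-m''$, with $m',m''\ge0$ supported in $Y_r$, in such a way that the two diagonal projectors are related by a partial isometry over $\B_j$.

Let $S'$ and $S''$ be the corresponding sets of orbitals. Approximating the partial isometry gives a matrix over $\A_j$ which is an invertible operator $a\colon\ell^2(S')\to\ell^2(S'')$. Join two orbitals when the matrix element of $a$ between them is nonzero. This bipartite graph is locally finite. Since $a$ and $a^*$ are injective, it satisfies Hall's condition on both sides. By the theorems of Hall and Schr\"oder-Bernstein it has a perfect matching.

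For $s\in G$, let $f_s(x)$ be the number of orbitals of $S'$ at $x$ which are matched to orbitals at $x+s$. Each $f_s$ lies in $M$, and only finitely many are nonzero. We have $m'=\sum_sf_s$ and $m''=\sum_sf_s(\,\cdot-s)$, so $m$ vanishes in $H_0(G;M)$.
\end{proof}

\begin{lemma}
For $p\le2$ the group $H^p(G;M)$ has no $2$-torsion.
\end{lemma}

\begin{proof}
This is clear for $p=0$. By the Bockstein sequence it remains to show that $H^q(G;M)\to H^q(G;M/2M)$ is surjective for $q=0,1$. The group $M/2M$ consists of the functions $X\to\Z/2$ which are constant outside some $Y_r$. An invariant function lifts to an invariant function with values in $\{0,1\}$, which settles $q=0$.

Let $c\colon G\to M/2M$ be a $1$-cocycle. If $Y$ is sparse, then $s\mapsto c(s)_\infty$ is a homomorphism $G\to\Z/2$. It lifts to $\Z$, and we subtract it. We may thus assume that each $c(s)$ is supported in some $Y_r$. Since $G$ acts freely on $X$, there is a function $f\colon X\to\Z/2$ with $c(s)=s\cdot f-f$. Let $\tilde f$ be its lift with values in $\{0,1\}$. Then $s\cdot\tilde f-\tilde f$ is bounded and has the same support as $c(s)$. It defines a cocycle with values in $M$ which lifts $c$.
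\end{proof}

Poincar\'e duality gives $H_p(G;M)\cong H^{j-p}(G;M)$. For $j\le4$ and $p=2,4$, this proves Proposition~\ref{p:input}~(2).

\section{Assembly maps}\label{a:assembly}

We now prove the remaining statements of Proposition~\ref{p:input}. Let $G=\Z^j$ act on a unital complex $*$-algebra $S$, and let $B$ be the algebraic or $C^*$-crossed product. Let $\mathbf E$ be nonconnective algebraic K-theory, L-theory or topological K-theory. The action of $G$ on $B$ is inner, so $S\subset B$ induces the \emph{assembly map} $\mathbf E(S)_{hG}\to\mathbf E(B)$ on homotopy orbits.

This map can be written in terms of $*$-homomorphisms alone. Let $s\in G$ act on $M_2(B)$ by conjugation with $\operatorname{diag}(u^s,1)$. The inclusion of $S$ in the upper corner is equivariant. The inclusion of $B$, with the trivial action, in the lower corner is equivariant and is an $\mathbf E$-equivalence. The assembly map is the composite
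\[
\mathbf E(S)_{hG}\longrightarrow\mathbf E(M_2(B))_{hG}\xleftarrow{\ \simeq\ }\mathbf E(B)\wedge BG_+\longrightarrow\mathbf E(B)\ .
\]
In particular, it commutes with natural transformations of such functors.

We write $\mathbf L$ for projective L-theory, so that $L_0=W$. We quote the following results.

\begin{itemize}
\item[(F1)] The assembly map for $\mathbf L^{\langle-\infty\rangle}$ is an equivalence. The assembly map for $\mathbf K^{\alg}$ is an equivalence if the twisted Nil groups of $S$ vanish in all degrees for every element of $G$. This is the Farrell-Jones conjecture with coefficients~\cite{BR,BLcrossed}, which holds for $\Z^j$~\cite{BFL}, combined with the twisted splitting theorems for infinite cyclic groups~\cite{Waldhausen,RanickiIII}.
\item[(F2)] If $S[\Z^n]$ is regular coherent for every $n\ge0$, then the twisted Nil groups and the negative K-groups of $S$ vanish~\cite{Waldhausen,BLnil}. Every commutative semihereditary ring has this property, since its polynomial rings are coherent and of finite weak dimension~\cite[Chapter~7]{Glaz}.
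\item[(F3)] If the negative K-groups of a ring with involution vanish, then $\mathbf L\to\mathbf L^{\langle-\infty\rangle}$ is an equivalence for that ring, by the Rothenberg sequences~\cite{RanickiLower}.
\item[(F4)] If $S$ is a $C^*$-algebra, the assembly map for topological K-theory is an equivalence. This is the Baum-Connes conjecture with coefficients for $\Z^j$~\cite{HK,Kranz}.
\item[(F5)] For complex $C^*$-algebras $S$, the groups $L_q(S)$ are $2$-periodic and naturally isomorphic to $K_q(S)$. There is a natural equivalence $\lambda\colon\mathbf L(S)[\frac12]\to\mathbf K(S)[\frac12]$ which is the signature on $\pi_0$. It sends a generator of $L_{-2q}(\C)$ to $\pm2^q$ times a generator of $K_{-2q}(\C)$~\cite{LN}.
\end{itemize}
In (F5), $\lambda$ is the inverse of the multiplicative transformation of~\cite{LN}, which sends the Bott class to twice a generator of $L_2(\C)$. Statements proved for separable $C^*$-algebras extend to all $C^*$-algebras by taking the colimit over separable invariant subalgebras.

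\begin{proof}[Proof of Proposition~\ref{p:input}, concluded]
The ring $R$ is semihereditary. Indeed, the ideal generated by $f_1,\dots,f_n$ is generated by $f=\sum_i|f_i|$, and $fR$ is isomorphic to $\chi R$, where $\chi\in R$ is the indicator function of the support of $f$. By (F2) the spectrum $\mathbf K^{\alg}(R)$ is connective, and by (F1) we have $\mathbf K^{\alg}(\A_j)\simeq\mathbf K^{\alg}(R)_{hG}$. Hence $K_0^{\alg}(\A_j)=H_0$, which completes the proof of~(1). It also follows that the negative K-groups of $\A_j$ vanish.

By (F1), (F3) and (F4) the assembly maps
\[
\mathbf L(R)_{hG}\longrightarrow\mathbf L(\A_j)\ ,\qquad\mathbf K(\overline R)_{hG}\longrightarrow\mathbf K(\B_j)
\]
are equivalences. L-theory commutes with filtered unions, so (F5) applied to the algebras $R_r$ shows that $L_q(R)$ is $M$ for even $q$ and zero for odd $q$. By~\eqref{e:KR} the same holds for $K_q(\overline R)$. Both homotopy orbit spectral sequences therefore have
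\[
E^2_{p,q}=\begin{cases}\ H_p\ ,&q\text{ even}\ ,\\ \ 0\ ,&q\text{ odd}\ .\end{cases}
\]

Let $j\le4$. The only possible differentials are $d^3\colon H_3\to H_0$ and $d^3\colon H_4\to H_1$. In total degree zero the filtration quotients are thus a quotient of $H_0$, the group $H_2$, and a subgroup of $H_4$. They lie in the rows $q=0$, $-2$ and $-4$, respectively. This defines $\epsilon_4$ and $\epsilon_2$ with the stated kernel and image.

Completion followed by $\lambda$ maps the first spectral sequence to the second with $2$ inverted, and it induces $\sgn$ on $W(\A_j)$. The group $M$ is generated by indicator functions $\chi$. Naturality of $\lambda$ for the homomorphisms $\C\to R$, $1\mapsto\chi$, shows that the map on the row $-2q$ is multiplication by $\pm2^q$. This proves the formulas in~(3) after inverting $2$. By~(2) they hold integrally.

For~(4) it suffices, by naturality, to take $R=\C$. The group $K_0(C(\T^4))$ has rank $8=1+6+1$, so $d^3\colon H_4\to H_1=\Z^4$ vanishes and $\epsilon_4$ maps onto $H_4=\Z$. By naturality in $G$, the map $\epsilon_4$ kills the classes which come from the four coordinate subgroups $\Z^3$. By the K\"unneth formula these classes span the kernel of the surjection $x\mapsto\int_{\T^4}\mathrm{ch}(x)$ onto $\Z$. The two surjections therefore agree up to sign.
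\end{proof}

\end{document}
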